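\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[definition]{Example}
\newtheorem{fact}[definition]{Fact}

\newcommand*{\Ker}{\mathop{\rm Ker}\nolimits}
\newcommand*{\Tor}{\mathop{\rm Tor}\nolimits}
\newcommand*{\seq}{\subseteq}
\newcommand*{\ot}{\otimes}
\renewcommand*{\phi}{\varphi}


\begin{document}

\title[]{Undecidability of the theory of modules over noncommutative domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a domain which is countably generated as an algebra over an uncountable algebraically closed field has an undecidable theory of modules, unless it is commutative of transcendence degree at most $1$. The same holds for finitely presented domains over algebraically closed fields of infinite transcendence degree. Corresponding results follow for prime Goldie algebras and for noetherian algebras.
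\end{abstract}

\maketitle

\pagestyle{plain}

\section{Introduction}

Our subject is the decision problem for the first order theory $T_R$ of all modules over a ring $R$, when $R$ is a domain, not necessarily commutative, and an algebra over an algebraically closed field $k$.

Commutative domains provide many decidable examples. Gregory, L'Innocente, Puninski and Toffalori \cite{GLPT} characterized the B\'ezout domains with infinite residue fields for which $T_R$ is decidable, and gave a sufficient condition over Pr\"ufer domains. This work was continued in \cite{GLT}, and Gregory \cite{Gre} settled the case of all Pr\"ufer domains. The negative results go back to the undecidability of the theory of vector spaces with five subspaces \cite{Bau}. They cover the polynomial ring in two variables (see \cite[Ch.~17]{Pre}), wild finite commutative rings \cite{PT} and finitely controlled wild finite dimensional algebras \cite{GP}.

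Among noncommutative domains, particular families have been examined. Klingler and Levy \cite{KL} proved that the torsion modules over the first Weyl algebra are wild, and Prest and Puninski \cite{PP} proved undecidability for this algebra and for a class of generalized Weyl algebras. Such proofs start from explicit modules whose homomorphisms and extensions can be computed. Over an arbitrary domain no such modules are at hand.

We show that undecidability is nevertheless the rule. Suppose that $k$ is uncountable and $R$ is countably generated, or that $k$ has infinite transcendence degree over its prime field and $R$ is finitely presented. Our main result says that, if $R$ is a domain, then {\sl either $T_R$ is undecidable or $R$ is commutative of transcendence degree at most $1$ over $k$}. No chain condition or bound on growth is assumed, and the characteristic is arbitrary. The proof is completed in $\S$~6. There we also combine the result with \cite{GLPT} to determine exactly which finitely presented semihereditary domains (the noncommutative analogues of Pr\"ufer domains) have a decidable theory. In $\S$~7 we pass to Goldie rings. We obtain, under the same assumption on $k$ and $R$, that $T_R$ is undecidable for every noetherian algebra which satisfies no polynomial identity, and for every simple noetherian algebra of infinite dimension.

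In $\S\S$~2--3 we give two criteria for undecidability, valid for all algebras. Both use scalars of $k$ which are transcendental over a field of definition of $R$. In $\S$~4 we show that a domain escaping both criteria leads to a division algebra which is left algebraic over a maximal subfield. Bell and Rogalski \cite{BR} meet the same condition in their study of free subalgebras, and it poses a problem of Kurosh type; the case of bounded degree is solved in \cite{BDS}. In $\S$~5 we prove that our division algebra is commutative by studying the eigenvalues of a generic element.

For the model theory of modules we refer to \cite{Pre}, and for ring theory to \cite{Her} and \cite{MR}. Rings have a unity, a domain is a non-zero ring without zero divisors, and modules are right modules. By ``$T_R$ is undecidable'' we mean that, for some finite subset of $R$, the sentences of $T_R$ involving only these scalars form a non-recursive set. This makes sense for uncountable $R$, and it implies undecidability in the usual sense when $R$ is effectively given.

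\section{Five subspaces}

Throughout, $k$ is an algebraically closed field. A \emph{frame} is a $k$-vector space $W$ with five subspaces $U_1,\dots,U_5$ such that $U_1,U_2,U_3$ are pairwise complementary. Note that any four of the $U_i$ have intersection $0$.

\begin{definition}\label{wild}
A $k$-algebra $R$ is \emph{pp-wild} if there are pp-formulae $\phi,\psi,\theta_1,\dots,\theta_5$ of the language of $R$-modules, in the same free variables, with the following property. For every frame $(W;U_i)$ there are an $R$-module $M$ and a $k$-vector space $V\neq 0$ such that $\psi(M)\seq\theta_i(M)\seq\phi(M)$ for all $i$ and
\[\bigl(\phi(M)/\psi(M);\ \theta_i(M)/\psi(M)\bigr)\cong(V\ot_kW;\ V\ot_kU_i)\]
as abelian groups with five subgroups.
\end{definition}

The next lemma is essentially Baur's argument \cite{Bau}.

\begin{lemma}\label{undec}
If $R$ is pp-wild, then $T_R$ is undecidable.
\end{lemma}

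\begin{proof}
Fix a finitely presented monoid $H$ on two generators with unsolvable word problem \cite{Hal}. Consider an abelian group with five subgroups $G_i$, where $G_1,G_2,G_3$ are pairwise complementary and $G_4,G_5$ are complements of $G_2$. Then $G_3$ is the graph of an isomorphism $G_1\to G_2$, and $G_4,G_5$ are graphs of homomorphisms $G_1\to G_2$. Together they define two endomorphisms of $G_1$.

Given words $u,u'$ in the generators of $H$, we can therefore write down a sentence saying: if $\psi(M)\seq\theta_i(M)\seq\phi(M)$ for all $i$, the five subgroups of $\phi(M)/\psi(M)$ are in this position, and the two endomorphisms satisfy the defining relations of $H$, then they satisfy $u=u'$.

If $u=u'$ in $H$, this sentence is in $T_R$. Otherwise it fails in the module attached to the frame $kH\oplus kH$ whose subspaces are the two summands, the diagonal and the graphs of right multiplication by the two generators. Only the scalars occurring in $\phi,\psi,\theta_i$ are involved.
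\end{proof}

\begin{lemma}\label{transfer}
Let $R$ be a $k$-algebra.
\begin{enumerate}
\item Let $R\to S$ be a homomorphism of $k$-algebras such that $S$ is generated by the image of $R$ and the inverses of some elements of this image. If $S$ is pp-wild, then so is $R$.
\item The matrix algebra $M_n(R)$ is pp-wild if and only if $R$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the elements $s\in S$ for which $y=xs$ is equivalent, in all $S$-modules, to a pp-formula over $R$. They form a subring containing the given generators. Thus every pp-formula over $S$ can be rewritten over $R$.

(2) The $M_n(R)$-modules are the modules $M^n$, with $M$ an $R$-module. A pp-formula on $M^n$ is a pp-formula on $M$ in $n$ times as many variables. Conversely, $M\cong M^ne_{11}$ and the action of $R$ on it are pp-definable in $M^n$.
\end{proof}

\section{Generic scalars}

\begin{definition}
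A $k$-algebra $R$ \emph{descends} if $R\cong A\ot_{k_0}k$, where $k_0$ is an algebraically closed subfield over which $k$ has infinite transcendence degree and $A$ is a $k_0$-algebra.
\end{definition}

The algebras mentioned in the introduction descend. If $k$ is uncountable and $R$ is countably generated, let $k_0$ be the algebraic closure of the field generated by the structure constants of a basis. If $k$ has infinite transcendence degree and $R$ is finitely presented, use instead the coefficients of the defining relations.

From now on we fix $k_0$ and $A$ as in the definition and put $R=A\ot_{k_0}k$. For $k_0\seq F\seq k$ we write $A_F=A\ot_{k_0}F$.

\begin{lemma}\label{generic}
Let $F$ be a subfield of $k$ and $\mu\in k$ be transcendental over $F$. Let $c$ be a linear operator on an $F$-vector space $Y$, and let $W$ be a $k$-vector space.
\begin{enumerate}
\item $c-\mu$ is injective on $Y\ot_FW$.
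\item If $y,yc,yc^2,\dots$ are linearly independent in $Y$ and $0\neq w\in W$, then $y\ot w$ is not in the image of $c-\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let an indeterminate $t$ act as $c$ on $Y$ and as $\mu$ on $W$. The kernel and cokernel of $c-\mu$ are $\Tor_1^{F[t]}(Y,W)$ and $Y\ot_{F[t]}W$. Now $W$ is torsion-free, hence flat, over $F[t]$. This gives (1). For (2), tensor the inclusion $F[t]\cong yF[t]\seq Y$ with $W$.
\end{proof}

The first criterion says that the undecidability of the polynomial ring in two variables passes to every larger algebra, once generic scalars are present. Transcendental scalars were used in a similar spirit by Resco \cite{Res} to detect subfields of matrix rings over division rings.

\begin{prop}\label{plane}
If $A$ contains two commuting elements $b,c$ which are algebraically independent over $k_0$, then $R$ is pp-wild.
\end{prop}

\begin{proof}
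Choose $\lambda,\mu\in k$ algebraically independent over $k_0$ and put $K=k_0(\lambda,\mu)$. Embed $k_0[b,c]$ in $K$ by $b\mapsto\lambda$, $c\mapsto\mu$, and form the $A_K$-module $X=K\ot_{k_0[b,c]}A$. By flatness $1\ot1\neq0$, so
\[X^0=\{x\in X\mid xb=\lambda x,\ xc=\mu x\}\neq0 .\]
Take distinct $\alpha_1,\dots,\alpha_5\in k_0$ and put
\[a_i=b+\alpha_ic,\qquad \lambda_i=\lambda+\alpha_i\mu,\qquad F_i=k_0(\lambda_i),\qquad Y_i=\{x\in X\mid xa_i=\lambda_ix\}.\]
Each $Y_i$ is a $K$-subspace which contains $X^0$ and is stable under $b$ and $c$.

Let $(W;U_i)$ be a frame and $W_i=W/U_i$. We regard $X\ot_{F_i}W_i$ and $X\ot_KW_i$ as $R$-modules, with $A$ acting on the first factor and $k$ on the second. Let $\rho_i$ be the natural map from the former onto the latter. The kernel of $a_i-\lambda_i$ on $X\ot_{F_i}W_i$ is $Y_i\ot_{F_i}W_i$, because $\lambda_i\in F_i$. For $j\neq i$ the scalar $\lambda_j$ is transcendental over $F_i$, so by Lemma \ref{generic}
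\[(\dagger)\qquad a_j-\lambda_j\ \text{ is injective on }\ X\ot_{F_i}W_i\ \text{ and on }\ (X/Y_i)\ot_{F_i}W_i .\]
Embed $X\ot_KW$ diagonally in $\bigoplus_iX\ot_KW_i$. Let $M\seq\bigoplus_iX\ot_{F_i}W_i$ be its preimage under $\bigoplus_i\rho_i$, and $\rho:M\to X\ot_KW$ be the resulting map. We write $m_i$ for the components of $m\in M$.

Let $H_i$ be the kernel of $a_i-\lambda_i$ on $M$. If $m\in H_i$, then $m_j=0$ for all $j\neq i$ by $(\dagger)$. Hence $\rho(m)\in X\ot_K\bigcap_{j\neq i}U_j=0$. So $H_i$ is the subgroup $(Y_i\ot_{F_i}W_i)\cap\Ker\rho_i$ of the $i$-th summand, and
\[H:=\sum_iH_i=\{m\in\Ker\rho\mid m_i\in Y_i\ot_{F_i}W_i\text{ for all }i\}.\]
The following subgroups are defined by pp-formulae which do not depend on the frame:
\begin{align*}
\psi(M)&=H,\\
\phi(M)&=\{m\mid m(b-\lambda),\ m(c-\mu)\in H\},\\
\theta_i(M)&=H+\Bigl\{m\ \Big|\ m(b-\lambda),\ m(c-\mu)\in\sum_{j\neq i}H_j\Bigr\}.
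\end{align*}
As $H$ is stable under $b$ and $c$, we have $\psi(M)\seq\theta_i(M)\seq\phi(M)$.

Since $\rho(H)=0$, the map $\rho$ sends $\phi(M)$ into $X^0\ot_KW$. For $x\in X^0$ and $w\in W$ let $m(x,w)\in M$ have components $x\ot(w+U_i)$. The description of $H$ shows that $m(x,w)\in\phi(M)$. Thus $\rho(\phi(M))=X^0\ot_KW$.

Observe that $a_j-\lambda_j=(b-\lambda)+\alpha_j(c-\mu)$. So, if $m\in\phi(M)$, then $m_i(a_j-\lambda_j)\in Y_i\ot_{F_i}W_i$, and $(\dagger)$ gives $m_i\in Y_i\ot_{F_i}W_i$. Therefore $\phi(M)\cap\Ker\rho=H$.

Finally, suppose $m(b-\lambda)$ and $m(c-\mu)$ lie in $\sum_{j\neq i}H_j$. Then $m_i(a_j-\lambda_j)=0$ for all $j$, whence $m_i=0$ and $\rho(m)\in X^0\ot_KU_i$. Conversely, for $w\in U_i$ the $i$-th component of $m(x,w)$ vanishes, so $m(x,w)\in\theta_i(M)$. Hence $\rho$ induces the isomorphism required in Definition \ref{wild}, with $V=X^0\ot_Kk$.
\end{proof}

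By a \emph{generic element} of $A$ we mean $z=\xi_1z_1+\dots+\xi_mz_m$, where $z_1,\dots,z_m\in A$ and $\xi=(\xi_1,\dots,\xi_m)$ is a tuple of central indeterminates. If $\Omega$ is a field containing $k_0$ and $B$ is an $A_\Omega$-module, then $z$ acts on $B(\xi)=B\ot_\Omega\Omega(\xi)$. Here is the second criterion.

\begin{prop}\label{star}
Let $k_0\seq\Omega\seq k$ be a field of finite transcendence degree over $k_0$, and let $\lambda\in\Omega\setminus k_0$, $b\in A$. Let $B$ be an $A_\Omega$-module on which the kernel of $b-\lambda$ is a line $\Omega v$. If, for some generic element $z$ of $A$, the vectors $v,vz,vz^2,\dots$ of $B(\xi)$ are linearly independent over $\Omega(\xi)$, then $R$ is pp-wild.
\end{prop}

\begin{proof}
Choose $\xi_1,\dots,\xi_m,\mu_1,\dots,\mu_5$ in $k$, algebraically independent over $\Omega$. Thus $z\in R$. Put $N_i=R/(z-\mu_i)R$. This module is obtained by extension of scalars from the field $k_0(\xi,\mu_i)$, over which $\lambda$ and the $\mu_j$ with $j\neq i$ are transcendental. By Lemma \ref{generic}, $b-\lambda$ and these $z-\mu_j$ act injectively on $N_i$. By the same lemma, left multiplication by $z-\mu_i$ is injective on $R$.

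Given a frame $(W;U_i)$, let $M$ be the quotient of
\[(B\ot_\Omega W)\oplus\bigoplus_i\,(U_i\ot_kR)\]
by the relations identifying $u\ot(z-\mu_i)\in U_i\ot_kR$ with $v\ot u$, for all $i$ and $u\in U_i$. This is a pushout along an injective map, so there is an exact sequence
\[0\to B\ot_\Omega W\to M\to\bigoplus_i\,(U_i\ot_kN_i)\to0 .\]
Let $\psi$ be $x=0$, let $\phi$ be $x(b-\lambda)=0$, and let $\theta_j$ be $\phi(x)\wedge\exists y\,(x=y(z-\mu_j))$. Then $\phi(M)=v\ot W$, and the defining relations give $v\ot U_j\seq\theta_j(M)$.

For the reverse inclusion let $v\ot w=y(z-\mu_j)$ with $y\in M$. For $i\neq j$ the image of $y$ in $U_i\ot_kN_i$ is killed by $z-\mu_j$, and so is $0$. Hence $y$ lies in the preimage $M_j$ of $U_j\ot_kN_j$, which is the pushout formed with the index $j$ alone. There is a homomorphism $M_j\to B\ot_\Omega(W/U_j)$ which is the projection on $B\ot_\Omega W$ and vanishes on $U_j\ot_kR$. Thus $v\ot(w+U_j)$ is in the image of $z-\mu_j$. Lemma \ref{generic}(2), with $F=\Omega(\xi)$ and $Y=B(\xi)$, gives $w\in U_j$.
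\end{proof}

\section{Centralizers}

We turn to domains for which neither criterion applies. The following classical results will be needed; see \cite{Her} for (1)--(3) and \cite[Ch.~6]{GS} for (4).

\begin{fact}\label{classical}
(1) (Noether--Jacobson) A noncommutative division ring which is algebraic over its centre $Z$ contains an element outside $Z$ which is separable over $Z$.

(2) (Skolem--Noether) Let $S$ be a simple artinian ring with centre $Z$, and let $F\seq S$ be a finite field extension of $Z$. Every $Z$-automorphism of $F$ is induced by conjugation by a unit of $S$.

(3) (Kaplansky) A primitive ring satisfying a polynomial identity is simple and finite dimensional over its centre.

(4) (Tsen) Over a field of transcendence degree at most $1$ over $k_0$, every finite dimensional central simple algebra is a matrix algebra.
\end{fact}

First we remove the finiteness assumption from Tsen's theorem. The proof combines Jacobson's argument for algebraic division algebras over finite fields with the usual passage to a Sylow subgroup.

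\begin{lemma}\label{tsen}
Let $E$ be a division $k_0$-algebra whose centre $Z$ has transcendence degree at most $1$ over $k_0$. If all square matrices over $E$ are algebraic over $Z$, then $E=Z$.
\end{lemma}

\begin{proof}
Otherwise there is $a\in E\setminus Z$ separable over $Z$. Let $p$ be a prime dividing its degree, $G$ be a Sylow $p$-subgroup of the Galois group of its minimal polynomial, and $Z'$ be the fixed field of $G$ in the splitting field. Then $d=[Z':Z]$ is prime to $p$.

The ring $E'=E\ot_ZZ'$ is simple artinian with centre $Z'$, say $E'\cong M_m(\Delta)$ with $\Delta$ a division ring. It has dimension $d$ over $E$ and is the direct sum of $m$ isomorphic right ideals. So $m$ divides $d$ and is prime to $p$. Moreover $E'$ embeds in $M_d(E)$, and hence is algebraic over $Z$.

The subring $Z(a)\ot_ZZ'$ is a product of fields. Their identity elements are orthogonal idempotents of $M_m(\Delta)$ whose ranks add up to $m$. One of them, $e$, has rank $r$ prime to $p$. Put $S=eE'e\cong M_r(\Delta)$. The corresponding field lies in $S$ and is $Z'$-isomorphic to the fixed field of the stabilizer in $G$ of a conjugate of $a$. This stabilizer is a proper subgroup of $G$, because $p$ divides the degree of $a$. So it is contained in a normal subgroup of index $p$. It follows that $S$ contains a cyclic extension $F$ of its centre $Z'$ of degree $p$.

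Let $\sigma$ generate the Galois group of $F/Z'$, and let $u$ be a unit of $S$ inducing $\sigma$. The ring $\Gamma=Z'[u^p]$ is commutative and finite dimensional over $Z'$. It commutes with $F$ and $u$, and $u^p$ is invertible in it. Hence there is a unital homomorphism to $S$ from the cyclic $\Gamma$-algebra $\Lambda=(F\ot_{Z'}\Gamma,\sigma,u^p)$. Modulo each maximal ideal of $\Gamma$, the algebra $\Lambda$ is central simple of degree $p$, and so is a matrix algebra by Tsen's theorem. Matrix units lift modulo a nilpotent ideal. Thus $\Lambda$, and therefore $S$, contains a complete system of $p\times p$ matrix units. This forces $p$ to divide $r$, a contradiction.
\end{proof}

For the rest of this section assume that $A$ is a domain and that $R$ is not pp-wild. Fix $b\in A\setminus k_0$; it is transcendental over $k_0$, as $k_0$ is algebraically closed. Let $C$ be the centralizer of $b$ in $A$ and put
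\[K=k_0(b),\qquad L=K\ot_{k_0[b]}C,\qquad N=K\ot_{k_0[b]}A .\]
Then $L$ is a domain, being a central localization of $C$, and $N$ is an $(L,A)$-bimodule containing $L$ and $A$.

\begin{lemma}\label{centralizer}
$L$ is a field, algebraic over $K$. In particular $C$ is commutative.
\end{lemma}

\begin{proof}
Suppose that some $c\in M_n(L)$ is transcendental over $K$. After clearing denominators, $c\in M_n(C)$. Then $c$ and the scalar matrix $b$ are commuting, algebraically independent elements of $M_n(A)$. By Proposition \ref{plane} and Lemma \ref{transfer}, $R$ is pp-wild, contrary to our assumption. So all matrices over $L$ are algebraic over $K$. In particular the domain $L$ is a division ring, and Lemma \ref{tsen} applies.
\end{proof}

Choose $\lambda\in k\setminus k_0$, and let $\Omega$ be the algebraic closure of $k_0(\lambda)$ in $k$. Fix a $k_0$-embedding $\iota:L\to\Omega$ with $\iota(b)=\lambda$, and use it to form the $A_\Omega$-module
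\[B=\Omega\ot_LN,\qquad v=1\ot1\in B.\]

\begin{prop}\label{algebraic}
With this notation:
\begin{enumerate}
\item the kernel of $b-\lambda$ on $B$ is $\Omega v$;
\item for every generic element $z$ of $A$, the vectors $vz^j$ $(j\geq0)$ are linearly dependent over $\Omega(\xi)$;
\item for every $a\in A$, the powers of $a$ are left linearly dependent over $L$;
\item $A$ is a left Ore domain.
\end{enumerate}
\end{prop}

\begin{proof}
The action of $b-\lambda$ on $B$ is obtained by extension of scalars from the $L$-linear map $y\mapsto yb-by$ on $N$, whose kernel is $L$. This proves (1), and (2) follows by Proposition \ref{star}. Taking $z=\xi_1a$ gives (3).

For (4) let $0\neq a\in A$. In a relation given by (3) we clear denominators and cancel a power of $a$ on the right. We get $\sum_jc_ja^j=0$ with $c_j\in C$ and $c_0\neq0$, so $Aa\cap C\neq0$. Since $C$ is a commutative domain, any two non-zero left ideals of $A$ have non-zero intersection.
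\end{proof}

\section{Division algebras}

We keep the assumptions and notation of $\S$~4 and suppose in addition that $A=D$ is a division algebra. Then $L$ is the centralizer of $b$, $N=D$ and $B=\Omega\ot_LD$. Our aim is to prove that $D=L$.

\begin{lemma}\label{density}
\begin{enumerate}
\item On any finite subset of $D$, a left $L$-linear map $D\to D$ agrees with a map $y\mapsto\sum_j\kappa_jyd_j$, where $\kappa_j\in K$ and $d_j\in D$.
\item Every $\Omega$-linear map from a finite dimensional subspace of $B$ into $B$ is induced by an element of $D_\Omega$. In particular $B$ is simple and its endomorphisms are scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(K,D)$-bimodule $D$ is simple, and its endomorphisms are the left multiplications by elements of $L$. So (1) is the Jacobson density theorem. The map $y\mapsto\sum_j\kappa_jyd_j$ induces on $B$ the action of $\sum_jd_j\ot\iota(\kappa_j)$. Taking $\Omega$-linear combinations gives (2).
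\end{proof}

\begin{lemma}\label{weights}
There are a set $\Sigma\seq\Omega$ and a basis $(w_\nu)_{\nu\in\Sigma}$ of $B$ such that $w_\nu b=\nu w_\nu$ and $w_\lambda=v$. For each $\nu\in\Sigma$:
\begin{enumerate}
\item the line $\Omega w_\nu$ is stable under $L$;
\item there are a $k_0$-automorphism $\tau$ of $\Omega$ and a $\tau$-semilinear bijection $f:B\to B$ which commutes with the action of $D$ and sends $v$ to $w_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (1) and (2) for any $w\neq0$ with $wb=\nu w$. Here $\nu\notin k_0$, since otherwise $b-\nu$ is invertible in $D$. Embed $K$ in $\Omega$ by $b\mapsto\nu$ and consider the surjection
\[g:\Omega\ot_KD\to B,\qquad\omega\ot y\mapsto\omega wy .\]
Left multiplication on $D$ by $l\in L$ induces an endomorphism of the module $\Omega\ot_KD$. As $L$ is commutative, this multiplication is $L$-linear. By Lemma \ref{density}(1) the endomorphism agrees, on any given vector, with the action of an element of $D_\Omega$. So it preserves every submodule, in particular $\Ker g$. It therefore induces an endomorphism of $B$, that is, a scalar $\sigma(l)$, and $wl=g(1\ot l)=\sigma(l)w$. This is (1).

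Now $\sigma:L\to\Omega$ is a $k_0$-embedding, and $\Omega$ is an algebraic closure of both $\sigma(L)$ and $\iota(L)$. So $\sigma=\tau\iota$ for some $k_0$-automorphism $\tau$ of $\Omega$. The map $f(\omega\ot y)=\tau(\omega)wy$ is well defined on $B$. Its kernel and image are submodules, so it is bijective. This is (2).

Next, every vector of $B$ is killed by a non-zero polynomial in $b$ over $\Omega$. Indeed, for $0\neq y\in D$ the elements $yb^j=(yby^{-1})^jy$ are left dependent over $L$ by Proposition \ref{algebraic}(3); this observation is from \cite{BR}. Hence $B$ is the direct sum of the generalized eigenspaces of $b$. By (2), it only remains to show that $\Ker(b-\lambda)^2=\Omega v$.

Let $\delta$ be the left $L$-linear derivation $y\mapsto yb-by$ of $D$. If the claim fails, there is $y\in D$ with $0\neq\delta(y)\in L$. Multiplying $y$ on the left by $\delta(y)^{-1}$, we may assume $\delta(y)=1$. In characteristic $0$ we have $\delta^n(\sum_{j\leq n}l_jy^j)=n!\,l_n$ for $l_j\in L$. So the powers of $y$ are left independent over $L$, contradicting Proposition \ref{algebraic}(3). In characteristic $p>0$ both $y$ and $b$ commute with $b^p$. Lemma \ref{centralizer}, applied to $b^p$, gives $\delta(y)=0$, again a contradiction.
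\end{proof}

We want to show that each element of $D$ connects $\lambda$ with only finitely many eigenvalues, however often it is applied. To this end we group the eigenvalues by means of irreducible polynomials attached to a generic element. In finite dimension, the irreducible factors of the determinant of a pencil are related to its invariant subspaces in \cite{KV}.

Let $z=\xi_1z_1+\dots+\xi_mz_m$ be a generic element of $D$ with $z_1=b$. Call $P\in\Omega[\xi][t]$ \emph{spectral} for $z$ if it is monic in $t$ and irreducible, and $P(z)$ has non-zero kernel on $B(\xi)$. By Gauss's lemma such a $P$ is irreducible over $\Omega(\xi)$. Write $P_b\in\Omega[t]$ for the specialization of $P$ at $\xi=(1,0,\dots,0)$.

\begin{lemma}\label{coprime}
If $P$ and $Q$ are distinct spectral polynomials for $z$, then $P_b$ and $Q_b$ have no common root.
\end{lemma}

\begin{proof}
Non-zero vectors in the kernels of $P(z)$ and $Q(z)$ together generate a $z$-stable subspace $X$ of $B(\xi)$ on which $z$ has characteristic polynomial $PQ$.

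We specialize the variables one at a time. Let $F=\Omega(\xi_1,\dots,\xi_{m-1})$, and let $\mathcal O$ be the localization of $F[\xi_m]$ at the value prescribed for $\xi_m$. Choose a finite dimensional $B_0\seq B$ with $X\seq B_0(\xi)$. Then
\[X\cap(B\ot_\Omega\mathcal O)=X\cap(B_0\ot_\Omega\mathcal O)\]
is $z$-stable. As $\mathcal O$ is a discrete valuation ring, it is a free direct summand of $B_0\ot_\Omega\mathcal O$ of rank $\dim X$. Its reduction is thus a subspace of $B\ot_\Omega F$, stable under the specialization of $z$, whose characteristic polynomial is the specialization of $PQ$.

After $m$ such steps we reach a $b$-stable subspace of $B$ with characteristic polynomial $P_bQ_b$. By Lemma \ref{weights} this polynomial has no repeated root.
\end{proof}

\begin{lemma}\label{link}
Let $\Sigma_1$ be a finite subset of $\Sigma$ containing $\lambda$. There are a generic element $z$ with $z_1=b$ and a spectral polynomial $P$ for $z$ such that $P_b$ vanishes on $\Sigma_1$.
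\end{lemma}

\begin{proof}
Let $n=|\Sigma_1|$. By Lemma \ref{density}(2) some $y\in D_\Omega$ permutes the vectors $w_\nu$ $(\nu\in\Sigma_1)$ in a single cycle. Choose $z_1=b,z_2,\dots,z_m\in D$ whose $\Omega$-span contains $y$, and let $z=\sum_i\xi_iz_i$.

By Proposition \ref{algebraic}(2), $z$ has a monic minimal polynomial $G\in\Omega(\xi)[t]$ on $v$. All the $vz^j$ lie in the $\Omega(\xi)$-span of finitely many of them, and so in $B_0\ot_\Omega\Omega[\xi]$ for some finite dimensional $B_0\seq B$. They therefore generate a finitely generated $\Omega[\xi]$-module, and $G$ divides a monic polynomial over $\Omega[\xi]$. By Gauss's lemma, $G$ and its monic irreducible factors lie in $\Omega[\xi][t]$. By the minimality of $G$, these factors are spectral.

Let $\eta$ be an indeterminate. Substitute for $\xi$ the linear polynomials in $\eta$ that turn $z$ into $b+\eta y$ and take the value $(1,0,\dots,0)$ at $\eta=0$. Denote this substitution by a tilde. Then $v\,\widetilde G(b+\eta y)=0$. The $\Omega(\eta)$-span of the $w_\nu$ $(\nu\in\Sigma_1)$ contains $v$ and is stable under $b+\eta y$, with characteristic polynomial
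\[\chi=\prod_{\nu\in\Sigma_1}(t-\nu)-\eta^n .\]
As a polynomial in $\eta$, $\chi$ satisfies Eisenstein's criterion at $t-\lambda$. So it is irreducible in $\Omega[\eta,t]$, hence over $\Omega(\eta)$, and it is the minimal polynomial of $b+\eta y$ on $v$. Thus $\chi$ divides $\widetilde G$, and so divides $\widetilde P$ in $\Omega[\eta][t]$ for some monic irreducible factor $P$ of $G$. Now put $\eta=0$.
\end{proof}

\begin{prop}\label{division}
$D=L$. Thus $D$ is a field of transcendence degree $1$ over $k_0$.
\end{prop}

\begin{proof}
Fix $x\in D$. For $\nu\in\Sigma$ let $\Sigma(\nu)$ be the finite set consisting of $\nu$ and those $\nu'$ for which $w_{\nu'}$ occurs in $w_\nu x$. Take $z$ and $P$ as in Lemma \ref{link}, with $\Sigma_1=\Sigma(\lambda)$.

\textbf{Claim}: If $\nu\in\Sigma$ and $P_b(\nu)=0$, then $P_b$ vanishes on $\Sigma(\nu)$.

Let $\tau$ and $f$ be as in Lemma \ref{weights}(2). The map $f$ sends each $w_{\nu'}$ to a non-zero multiple of $w_{\tau(\nu')}$, and it sends $v$ to $w_\nu$ and $vx$ to $w_\nu x$. Hence $\tau(\Sigma(\lambda))=\Sigma(\nu)$. Extend $\tau$ to $\Omega(\xi)$ by fixing $\xi$, and extend $f$ semilinearly to $B(\xi)$. Since the $z_i$ lie in $D$, $f$ commutes with $z$. So the polynomial $Q$ obtained by applying $\tau$ to the coefficients of $P$ is spectral for $z$, and $Q_b$ vanishes on $\Sigma(\nu)$. Now $\nu$ is a common root of $P_b$ and $Q_b$, so $P=Q$ by Lemma \ref{coprime}. The claim follows.

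The span of the $w_\nu$ with $P_b(\nu)=0$ is finite dimensional and contains $v$. It is stable under $x$ by the claim, and under $L$ by Lemma \ref{weights}(1). So it contains $\Omega\ot_LD_1$, where $D_1$ is the subring generated by $L$ and $x$. Hence $D_1$ has finite left dimension over $L$.

It follows that $D_1$ is a division ring and, acting on itself by right multiplication, embeds in a matrix ring over $L$. By Kaplansky's theorem it is finite dimensional over its centre. This centre contains $k_0$ and commutes with $b$, so it lies in $L$. By Tsen's theorem $D_1$ is commutative, and therefore $x\in L$.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field and $R$ be a $k$-algebra which is a domain. Suppose that $R$ descends; this holds if $k$ is uncountable and $R$ is countably generated, or if $k$ has infinite transcendence degree and $R$ is finitely presented. Then either $R$ is commutative of transcendence degree at most $1$ over $k$, or $R$ is pp-wild and $T_R$ is undecidable.
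\end{theorem}

\begin{proof}
Write $R=A\ot_{k_0}k$. Then $A$ is a domain, and we may assume $A\neq k_0$. By Lemma \ref{undec} we may also assume that $R$ is not pp-wild. By Proposition \ref{algebraic}(4), $A$ has a left division ring of fractions $D$. The algebra $D_k$ is generated by $R$ and the inverses of the non-zero elements of $A$, so it is not pp-wild by Lemma \ref{transfer}. By Proposition \ref{division}, $D$ is a field of transcendence degree $1$ over $k_0$. As $R\seq D_k$, the result follows.
\end{proof}

A ring is \emph{right semihereditary} if its finitely generated right ideals are projective. This class contains the right B\'ezout domains, and its commutative domains are the Pr\"ufer domains. Here the answer is complete.

\begin{cor}\label{semihereditary}
Let $k$ be an effectively given algebraically closed field of infinite transcendence degree, and let $R$ be a finitely presented $k$-algebra which is a right semihereditary domain. Then $T_R$ is decidable if and only if $R$ is $k$ or the coordinate ring of a smooth affine curve.
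\end{cor}

\begin{proof}
If $T_R$ is decidable, then $R$ is commutative by Theorem \ref{main}. A finitely generated Pr\"ufer domain over $k$ is either $k$ or the coordinate ring of a smooth affine curve.

Conversely, the case $R=k$ is classical. The coordinate ring of a smooth affine curve is a Pr\"ufer domain of Krull dimension $1$ with infinite residue fields. For an effectively given domain of this kind, $T_R$ is decidable provided that the relation $a\in\mathrm{rad}(b_1R+b_2R)$ is \cite[Prop.~7.4]{GLPT}. Gr\"obner bases decide this relation, as well as equality and divisibility in $R$.
\end{proof}

\begin{exam}
Over $\mathbb C$, Theorem \ref{main} gives undecidability for every noncommutative domain which is a factor ring of an enveloping algebra of a Lie algebra of countable dimension, of a quantized enveloping algebra, or of the group algebra of a countable group. The same is true of every noncommutative subalgebra of such a domain.
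\end{exam}

\begin{exam}
The assumption that $R$ descends cannot be omitted. Let $k$ be effectively given of characteristic $0$, and let $R$ be the division ring of fractions of the first Weyl algebra over $k$. This is a noncommutative domain. But $T_R$ is the theory of vector spaces over an effectively given division ring, and so is decidable.
\end{exam}

\begin{exam}
Proposition \ref{plane} allows zero divisors. Let $G$ be a group containing a direct product of two infinite finitely generated subgroups, for instance the first Grigorchuk group. In each factor take the sum of a finite symmetric generating set containing $1$. In characteristic $0$ the supports of the powers of such a sum grow strictly. So the two sums are commuting, algebraically independent elements of $\overline{\mathbb Q}G$, and the theory of $\mathbb CG$-modules is undecidable.
\end{exam}

\section{From domains to Goldie rings}

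By Goldie's theorem \cite[Ch.~2]{MR}, a prime right Goldie ring, and in particular a prime right noetherian ring, is a right order in a matrix ring over a division ring. So the results of $\S$~5 apply to these rings too.

\begin{theorem}\label{goldie}
Let $R$ be a prime right Goldie $k$-algebra which descends. Then either $R$ is a right order in $M_n(F)$, for some $n$ and some field $F$ of transcendence degree at most $1$ over $k$, or $R$ is pp-wild and $T_R$ is undecidable.
\end{theorem}

\begin{proof}
Write $R=A\ot_{k_0}k$. Products of ideals and direct sums of right ideals of $A$ extend to $R$, and the ascending chain condition on right annihilators passes to subrings. Hence $A$ is prime right Goldie. This is all that the rest of the proof uses.

Let $M_n(D)$ be the quotient ring of $A$, with $D$ a division ring, and suppose that $R$ is not pp-wild. By Lemma \ref{transfer} neither $M_n(D_k)$ nor $D_k$ is pp-wild. By Proposition \ref{division}, $D$ is $k_0$ or a field of transcendence degree $1$ over $k_0$. As $k_0$ is algebraically closed, $D_k$ is a domain. Let $F$ be its field of fractions. Taking common denominators shows that $R$ is a right order in $M_n(F)$.
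\end{proof}

\begin{cor}\label{simple}
Let $R$ be a simple right Goldie $k$-algebra which descends. If $R$ is infinite dimensional over $k$, then $T_R$ is undecidable.
\end{cor}

\begin{proof}
Suppose that $R$ is not pp-wild. With the notation of the last proof, $R\seq M_n(D_k)\seq M_n(F)$. By Kaplansky's theorem $R$ is artinian, so it equals its quotient ring $M_n(F)$. Thus $D_k$ is a field. A $k_0$-embedding $D\to k$ gives a $k$-algebra homomorphism $D_k\to k$, which must be injective. Hence $R=M_n(k)$.
\end{proof}

\begin{cor}\label{noetherian}
Let $R$ be a right noetherian $k$-algebra which descends. Then either $T_R$ is undecidable, or $R$ has a nilpotent ideal $I$ such that $R/I$ embeds in a finite product of matrix rings over fields of transcendence degree at most $1$ over $k$. In particular $T_R$ is undecidable if $R$ satisfies no polynomial identity, or if $R$ is finitely generated and has an infinite dimensional simple module.
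\end{cor}

\begin{proof}
Write $R=A\ot_{k_0}k$. Then $A$ is right noetherian, so it has finitely many minimal prime ideals $\mathfrak p_i$, and their intersection $J$ is nilpotent. Suppose that $R$ is not pp-wild. By Lemma \ref{transfer} no $(A/\mathfrak p_i)_k$ is pp-wild. By the proof of Theorem \ref{goldie}, each of these algebras embeds in a matrix ring of the stated kind. So $I=J\ot_{k_0}k$ is as required.

In this case $R$ satisfies a power of a matrix identity. Finally, the simple modules of a finitely generated algebra satisfying a polynomial identity are finite dimensional \cite[13.10.3]{MR}.
\end{proof}

Thus, for algebras which descend, the decision problem over domains reduces to commutative domains of transcendence degree $1$, and over prime Goldie algebras it reduces to orders in matrix rings over fields of transcendence degree $1$. Apart from Corollary \ref{semihereditary}, we have not tried here to separate the decidable from the undecidable cases within these two classes.

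\end{document}
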